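\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,total={160mm,240mm}]{geometry}
\usepackage{indentfirst}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{restated}{Theorem \ref{main}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\wt}{\mathrm{wt}}

\begin{document}

\title{An Elementary Proof of the Divisibility of Griesmer Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a linear code of minimum distance $d$ over $\F_q$, $q=p^f$, that attains the Griesmer bound. Deng, Huang and Xiang proved that it is $p^e$-divisible if $q^e\mid d$, and $\lceil p^{e-(f-1)(q-2)}\rceil$-divisible if $p^e\mid d$. Both theorems are contained in Ward's conjecture that $p^e\mid d$ forces the divisor $\lceil p^{e-f+1}\rceil$, which was recently proved by G.~Zhang and by Deng and W.~Zhang. We give a short proof of the conjecture, and hence of both theorems. We use the polynomial of Deng and Zhang, but our induction hypothesis concerns this polynomial instead of the weights. As a result, Ward's divisibility criterion, $p$-adic lifts and digit sums are no longer needed. What remains is a count of linear factors and the identity $(1+A)^p=1+A^p$.
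\end{abstract}

\noindent\textbf{MSC 2020.} 94B05; 11T06, 11T71, 94B65\\
\noindent\textbf{Keywords.} Griesmer code, Divisible code, Ward's conjecture, Polynomial method.

\section{Introduction}

Following Ward \cite{Ward81}, we say that a linear code is \textit{$\Delta$-divisible}, or has \textit{divisor} $\Delta$, when each of its weights is a multiple of $\Delta$. We work over $\F_q$, where $q=p^f$ and $p$ is prime, and we write $\nu_p(m)$ for the exponent of $p$ in a positive integer $m$. This paper concerns the powers of $p$ that divide the weights of codes whose length is as small as the following bound permits.

\begin{theorem}[The Griesmer Bound \cite{Griesmer,SS}]\label{bound}
The length of an $[n,k,d]_q$ code satisfies
\[
n\ge g_q(k,d):=\sum_{i=0}^{k-1}\left\lceil\frac{d}{q^i}\right\rceil .
\]
\end{theorem}

A code with $n=g_q(k,d)$ is a \textit{Griesmer code}. One family plays a part in our proof.

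\begin{example}\label{simplex}
The \textit{simplex code} of dimension $k$ is generated by a matrix $S$ having one column for each point of $\PG(k-1,q)$. Its length is $1+q+\cdots+q^{k-1}$ and all of its nonzero weights equal $q^{k-1}$, so it is a Griesmer code.
\end{example}

Over a prime field, every power of $p$ dividing $d$ is a divisor of a Griesmer code. This is due to Dodunekov and Manev \cite{DM} for $p=2$ and to Ward \cite{Ward98} in general; Landjev \cite{Landjev} gave another proof by a polynomial method. The statement fails over $\F_4$, since the $[6,3,4]_4$ hexacode has words of weight $6$. For arbitrary $q$, Ward \cite[Proposition 13]{Ward01} showed that $q\mid d$ forces the divisor $p$. Deng, Huang and Xiang then obtained the next two theorems.

\begin{theorem}[Theorem 1.7 in \cite{DHX}]\label{first}
An $[n,k,d]_q$ Griesmer code with $q^e\mid d$ is $p^e$-divisible.
\end{theorem}

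\begin{theorem}[Theorem 1.8 in \cite{DHX}]\label{second}
An $[n,k,d]_q$ Griesmer code with $p^e\mid d$ is $\lceil p^{e-(f-1)(q-2)}\rceil$-divisible.
\end{theorem}

Their proofs rest on a special basis of the code, Ward's $p$-adic divisibility criterion \cite[Theorem 5.3]{Ward90}, and the valuations of certain sums of binomial coefficients. In October 2026, G.~Zhang \cite{Zhang} and Deng and W.~Zhang \cite{DZ} proved the following stronger statement, which Ward had conjectured in \cite[Conjecture 10]{Ward01}.\footnote{As reported in \cite{Zhang}, Bouyukliev attributes a proof to an unpublished 2006 preprint of X.~Liu. We have not seen that preprint.}

\begin{theorem}[\cite{DZ,Zhang}]\label{main}
If $C$ is an $[n,k,d]_q$ Griesmer code and $p^e\mid d$, then $\nu_p(\wt(c))\ge e-f+1$ for every nonzero $c\in C$.
\end{theorem}

We give a simpler proof of Theorem \ref{main}, and thereby of Theorems \ref{first} and \ref{second}.

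The proof in \cite{Zhang} bounds the number of hyperplanes on which a function of small degree over $\F_p$ can vanish, by means of digit sums and moment estimates, and ends with a further induction on residual codes. The proof in \cite{DZ} is shorter and is the closest to ours. Extending Ward's argument for the divisor $p$, it considers the elementary symmetric polynomials in the $(q-1)$-st powers of the coordinate forms. Each Griesmer subcode of codimension one contributes a linear factor to those of low degree, which therefore vanish. We use the same polynomials and the same count of factors.

The main work in \cite{DZ} lies in producing these factors. The induction there shows that the subcodes are divisible, which is information about the \emph{values} of the polynomials. Since the degrees may exceed $q$, vanishing at the $\F_q$-points of a hyperplane does not by itself give a linear factor. The gap is closed in \cite[Proposition 3.4]{DZ} with Ward's criterion, Teichm\"uller lifts, Kummer's theorem, digit-sum inequalities, and the logarithm and exponential over a $p$-adic field. Our contribution is to avoid this step altogether. We take the \emph{formal} vanishing as the induction hypothesis, so that the linear factors are immediate. The induction must then start from a polynomial identity for replicated simplex codes, and the Frobenius map supplies it.

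Section \ref{prelim} proves the few standard facts about Griesmer codes that we need. Section \ref{poly} contains the induction, and Section \ref{proofs} deduces the three theorems. In Section \ref{discussion} we note that the same induction often gives a larger divisor.

\section{Preliminaries}\label{prelim}

\subsection{The Geometric Setting}

Fix a generator matrix $G$ of an $[n,k,d]_q$ code $C$, with columns $g_1,\ldots,g_n$. Zero columns have no effect on weights, and we discard them whenever they arise. By Theorem \ref{bound}, a Griesmer code has none. For a point $P=\langle g\rangle$ of $\PG(k-1,q)$, let $\M(P)$ be the number of columns that span $P$. For a nonzero row vector $a\in\F_q^k$ we have
\begin{equation}\label{weight}
\wt(aG)=\sum_{P=\langle g\rangle:\ ag\ne0}\M(P),
\end{equation}
and this sum has $q^{k-1}$ terms.

\subsection{Shortened Subcodes and Endpoints}

Let $k\ge2$. The \textit{shortened subcode} at $P=\langle g\rangle$ is $C_P:=\{aG: ag=0\}$. Its $i$-th coordinate is identically zero exactly when $g_i\in\langle g\rangle$. Thus $C_P$ has length $n-\M(P)$, dimension $k-1$ and minimum distance at least $d$. Put
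\[
s:=\lceil d/q^{k-1}\rceil=g_q(k,d)-g_q(k-1,d),\qquad t:=d-(s-1)q^{k-1}>0,
\]
and call $P$ an \textit{endpoint} if $\M(P)=s$. The following facts are known; see \cite{Ward98}, \cite[Lemma 11]{Ward01} and \cite[Section 3]{DHX}.

\begin{lemma}\label{endpoints}
Suppose that $C$ is a Griesmer code with $k\ge2$.
\begin{enumerate}
\item If $P$ is an endpoint, then $C_P$ is a Griesmer code of minimum distance $d$.
\item There are at least $t$ endpoints.
\item If $q^{k-1}\mid d$, then every point is an endpoint.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P$ be any point and let $d'\ge d$ be the minimum distance of $C_P$. By Theorem~\ref{bound},
\[
n-\M(P)\ge g_q(k-1,d')\ge g_q(k-1,d)=n-s.
\]
Hence $\M(P)\le s$. If $\M(P)=s$, then equality holds throughout and $d'=d$, which is (1). If there are $N$ endpoints, then \eqref{weight} gives $d\le(s-1)q^{k-1}+N$, which is (2). If $q^{k-1}\mid d$, then $n=s(1+q+\cdots+q^{k-1})$ is $s$ times the number of points, and (3) follows.
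\end{proof}

\begin{remark}
Theorem \ref{bound} itself follows from the same observations, as in \cite[Section 3.2]{DHX}. It is clear for $k=1$. For $k\ge2$, some point has $\M(P)\ge s$ by \eqref{weight}, and induction applied to $C_P$ gives $n-s\ge g_q(k-1,d)$.
\end{remark}

\section{A Polynomial for Griesmer Codes}\label{poly}

For a polynomial $F$ over $\F_q$ with constant term $1$, let $\omega(F)$ be the least total degree of a monomial occurring in $F-1$, with $\omega(1)=\infty$. Substituting linear forms for the variables cannot decrease $\omega$, so an invertible linear substitution preserves it. Moreover,
\begin{equation}\label{frobenius}
\omega(F^m)=p^{\nu_p(m)}\,\omega(F)\qquad(m\ge1).
\end{equation}
Indeed, if $F=1+A$ and $m=p^ju$ with $p\nmid u$, then $F^m=(1+A^{p^j})^u=1+uA^{p^j}+\cdots$, where the omitted terms are multiples of $A^{2p^j}$.

Let $X=(X_1,\ldots,X_k)$ be a row of indeterminates. To the generator matrix $G$ we attach
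\[
F_G(X):=\prod_{i=1}^n\bigl(1-(Xg_i)^{q-1}\bigr)\in\F_q[X_1,\ldots,X_k].
\]
Up to sign, its homogeneous parts are the polynomials used in \cite{DZ}. We always treat $F_G$ as a formal polynomial. It does not change when we permute the columns, multiply them by nonzero scalars, or discard zero columns. Since $F_{RG}(X)=F_G(XR)$ for $R\in\mathrm{GL}_k(q)$, the number $\omega(F_G)$ depends only on the code.

\begin{theorem}\label{gap}
If $G$ generates an $[n,k,d]_q$ Griesmer code $C$ and $p^e\mid d$, then $\omega(F_G)\ge p^e$.
\end{theorem}

\begin{proof}
We use induction on $k$, for all $d$ and $e$ at once. If $k=1$, then $F_G=(1-X_1^{q-1})^d$ and \eqref{frobenius} applies. Let $k\ge2$.

\medskip
\noindent\textbf{Case 1.} $p^e\le q^{k-1}$.

Here $t=d-(s-1)q^{k-1}$ is a positive multiple of $p^e$, so there are at least $p^e$ endpoints by Lemma \ref{endpoints}(2). Let $H$ be a homogeneous part of $F_G-1$ of degree less than $p^e$.

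We claim that $Xg$ divides $H$ for every endpoint $P=\langle g\rangle$. Replacing $G$ by $RG$ and $g$ by $Rg$ applies the same invertible substitution to $H$ and to $Xg$, so we may assume that $Xg=X_1$. The last $k-1$ rows of $G$ then form a generator matrix $G'$ of $C_P$, and
\[
F_G(0,X_2,\ldots,X_k)=F_{G'}(X_2,\ldots,X_k).
\]
By Lemma \ref{endpoints}(1) and the induction hypothesis, $\omega(F_{G'})\ge p^e$. Therefore $H(0,X_2,\ldots,X_k)$ is the zero polynomial, which proves the claim.

Thus $H$ is divisible by $p^e$ pairwise nonproportional linear forms. Its degree is less than $p^e$, so $H=0$.

\medskip
\noindent\textbf{Case 2.} $p^e>q^{k-1}$.

Here $d=sq^{k-1}$, and every point has multiplicity $s$ by Lemma \ref{endpoints}(3). Hence $F_G=(F_S)^s$, with $S$ as in Example \ref{simplex}. Case 1, applied to the simplex code with $q^{k-1}$ in place of $p^e$, gives $\omega(F_S)\ge q^{k-1}$. By \eqref{frobenius},
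\[
\omega(F_G)\ge p^{\nu_p(s)}q^{k-1}=p^{\nu_p(d)}\ge p^e.\qedhere
\]
\end{proof}

\section{The Proofs of the Divisibility Theorems}\label{proofs}

We recall the statement to be proved.

\begin{restated}
If $C$ is an $[n,k,d]_q$ Griesmer code and $p^e\mid d$, then $\nu_p(\wt(c))\ge e-f+1$ for every nonzero $c\in C$.
\end{restated}

\begin{proof}[Proof of Theorem \ref{main}]
Write $c=aG$ and $w=\wt(c)$, and let $T$ be an indeterminate. Each nonzero coordinate $c_i=ag_i$ satisfies $c_i^{q-1}=1$, so $F_G(Ta)=(1-T^{q-1})^w$. By Theorem \ref{gap} and \eqref{frobenius},
\[
p^e\le\omega(F_G)\le\omega\bigl((1-T^{q-1})^w\bigr)=(q-1)\,p^{\nu_p(w)}<p^{f+\nu_p(w)}.
\]
Hence $\nu_p(w)>e-f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{first}]
We may assume that $e\ge1$. Since $p^{fe}\mid d$, Theorem \ref{main} gives $\nu_p(\wt(c))\ge f(e-1)+1\ge e$ for every nonzero codeword $c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
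Either $f=1$ or $q\ge4$. In both cases $e-f+1\ge e-(f-1)(q-2)$, so the assertion follows from Theorem \ref{main}.
\end{proof}

\section{Summary and Discussions}\label{discussion}

\subsection{Summary}

For a Griesmer code with $p^e\mid d$, the polynomial $F_G-1$ has no term of degree below $p^e$. This property passes directly from the shortened subcodes to the code. It is converted into a statement about weights only once, by restricting $F_G$ to the line spanned by a codeword. The conversion in the opposite direction, for which \cite{DZ} uses $p$-adic methods, is never required.

\subsection{Discussions}

Zhang and Liang \cite[Theorem 2]{ZL} showed that the exponent in Theorem \ref{main} is attained whenever $f-1\le e<f(k-1)$. One can say more by taking into account the lowest nonzero digit of $d$ in base $q$.

\begin{proposition}\label{digit}
Let $G$ generate an $[n,k,d]_q$ Griesmer code, where $d\equiv\tau q^b\pmod{q^{b+1}}$ and $1\le\tau\le q-1$. Then $\omega(F_G)\ge\tau q^b$, and $p^{\nu_p(\wt(c))}>\tau q^{b-1}$ for every nonzero codeword $c$.
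\end{proposition}

\begin{proof}
We need a better bound for the simplex code, which goes back to Dickson \cite{Dickson}. For a space $U$ of linear forms in $X$, put $D_U(Y)=\prod_{L\in U}(Y-L)$. Only the powers $Y^{q^i}$ occur in $D_U$. Indeed, this holds for $U=0$, and if it holds for $U$, then for $L\notin U$,
\[
D_{U+\langle L\rangle}(Y)=\prod_{\lambda\in\F_q}\bigl(D_U(Y)-\lambda D_U(L)\bigr)=D_U(Y)^q-D_U(L)^{q-1}D_U(Y).
\]
Now let $U$ consist of all linear forms. Then $D_U$ is monic in $Y$ and homogeneous of degree $q^k$ in $(X,Y)$. Also $D_U(1)=F_S$, because $\prod_{\lambda\in\F_q}(1-\lambda L)=1-L^{q-1}$. Hence $\omega(F_S)\ge q^k-q^{k-1}$.

We repeat the induction of Theorem \ref{gap}. If $k-1\le b$, then $F_G=(F_S)^s$ with $s=d/q^{k-1}$, and \eqref{frobenius} gives $\omega(F_G)\ge(q-1)p^{\nu_p(d)}\ge\tau q^b$. If $k-1>b$, then $t$ is positive and congruent to $\tau q^b$ modulo $q^{b+1}$. So there are at least $\tau q^b$ endpoints, and the argument of Case 1 applies with $\tau q^b$ in place of $p^e$. Finally, $(q-1)p^{\nu_p(\wt(c))}\ge\omega(F_G)$ as in Section~\ref{proofs}.
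\end{proof}

For example, when $d=q^2-q$, as for the code of an ovoid in $\PG(3,q)$, Proposition \ref{digit} gives the divisor $q$, whereas Theorem \ref{main} gives $p$. For $k=b+2\ge3$, the assertion about weights corresponds, by complementation, to a bound of Landjev and Vandendriessche on minihypers \cite[Corollary 3.4]{LV}; see \cite[Section 1.1]{ZL}. For general $k$ it can also be derived from \cite[Theorem 3.5]{DZ}, although it is not stated there.

\end{document}
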